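# Instant Message Collection in Arbitrary Noisy Broadcast Networks: A Cut-Set Characterization and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $N$ nodes in a directed network holds one bit, and a sink must learn all the bits through broadcasts over noisy links. For a general topology, the minimum number of broadcasts was known only to within a factor of about $\log N$. We prove a lower bound given by a linear program over cuts, and we construct a code that attains it within a factor $\log(2s)\cdot 2^{O(\sqrt{\log\log N})}$. Here $s$ is the largest factor by which one link increases the distance to the sink. This determines the cost up to $(\log N)^{o(1)}$ for every directed network of depth $2^{(\log N)^{o(1)}}$ and every undirected network. We then show that some restriction of this kind is necessary. Over binary symmetric channels, the cost can exceed the linear program by a factor $\Omega(\log s)$. Moreover, under a standard complexity assumption, no efficiently computable graph parameter estimates the cost of all networks within $(\log N)^c$, for some constant $c>0$.

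## I. Introduction

### A. Motivations and Main Contributions

When every sensor has a single bit to report, no sensor has a block of data to encode, and redundancy must come from the network. We study how the topology $\mathcal G$ determines the minimum number $\mathscr C(\mathcal G)$ of one-bit broadcasts needed to collect all the bits.

Let $d(v)$ be the distance from $v$ to the sink. Yang, Kar and Grover [1] proved that, over binary symmetric channels,
$$\Omega\Big(\sum_v d(v)+N\log\log N\Big)\le \mathscr C(\mathcal G)\le O\Big(\sum_v d(v)+N\log N\Big).$$
The complete network attains the lower bound and the star attains the upper bound. Closing the gap therefore requires a graph parameter that tells such networks apart.

*1) A lower bound for every network.* Put $\lambda=\lceil\log N\rceil$. For a set $S$ of non-sink nodes, let $n_u(S)$ be the number of out-neighbors of $u$ outside $S$. Let $\tau(\mathcal G)$ be the minimum of $\sum_u t_u$ over all $t\ge0$ such that
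$$\sum_{u\in S}t_u\min\Big\{\frac{n_u(S)}{\lambda},\frac1{|S|}\Big\}\ge1\qquad\text{whenever }1\le|S|\le\lambda .\tag{1}$$
The first entry of the minimum measures how hard it is for noise to silence $u$. The second reflects that a broadcast conveys one bit, however many nodes hear it. Define
$$\Phi(\mathcal G)=\sum_v d(v)+\tau(\mathcal G).$$
Theorem 1 shows that $\mathscr C=\Omega(\Phi)$.

*2) A code that nearly attains the bound.* The *stretch* $s$ is the maximum of $1$ and the ratios $d(w)/d(u)$ over links $(u,w)$ leaving non-sink nodes. It is at most the depth $\max_v d(v)$, and at most $2$ in an undirected network. Theorem 2 shows that
$$\mathscr C\le\Phi\cdot\log(2s)\cdot2^{O(\sqrt{\log\log N})}.$$

*3) Networks of large stretch.* Theorem 3 shows that the factor $\log s$ cannot be removed. Theorem 4 shows that no other efficiently computable parameter gives a $(\log N)^{o(1)}$ characterization of all networks, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.

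| Networks | Channels | Result |
|---|---|---|
| All | BSC, BEC | $\Omega(\Phi)\le\mathscr C\le\Phi\log(2s)(\log N)^{o(1)}$ |
| $\log s=(\log N)^{o(1)}$ | BSC, BEC | $\mathscr C=\Phi\cdot(\log N)^{o(1)}$ |
| An explicit family | BSC | $\mathscr C=\Omega(\Phi\log s)$ |
| All | BSC | $\mathscr C$ is hard to approximate within $(\log N)^c$ |

### B. Related Works

For complete networks, Gallager [2] achieved $O(N\log\log N)$ broadcasts, and Goyal, Kindler and Saks [3] proved this optimal. Grids and random geometric networks were treated in [4], [5]. General geometric networks and extended Erdős–Rényi networks were treated in [1]. Later work on erasures [6] and on simulating general protocols [7] concerns the complete network. We know of no published improvement on the bounds of [1] for arbitrary topologies.

Our lower bound builds on the argument in [1] that all broadcasts of one node may be erased. Its combination of erased links with a counting bound resembles the Singleton bounds of network error correction [8]. Ling and Scarlett [9] relate error exponents to maximum flow for a single source with few messages, in the limit of long transmissions. Here all nodes are sources and each speaks only briefly. Our code uses random linear network coding [10], and its analysis tracks the nodes that can distinguish two executions, as in [11].

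To order transmissions in a network with cycles, we use a variant of the DAG projections of Haeupler, Jiang and Saranurak [12]. We need a version without auxiliary vertices, whose overhead depends on the size of a local region and not on the whole graph. We prove it using the cut-matching game [13], [14] and the fact that minimum balanced separators are well linked [15], [16].

Section VI exploits a phenomenon related to the CEO problem [17]. Its reduction starts from Label Cover [18], [19] and uses a product form of the Zosin–Khuller construction [20], [21].

## II. Notation and Preliminary Results

Logarithms have base two, $N$ is sufficiently large, and implied constants depend only on the channel. A set of nodes is *connected* if it is connected when directions are ignored.

**Lemma 1** (see [22, Chs. 5–6]). Fix a BSC of positive capacity. For every $n\ge1$, some linear code carries $n$ bits in $O(n)$ channel uses and fails with probability at most $2^{-n}$. Under syndrome decoding, failure depends only on the noise.

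Sending a message *at strength* $n$ means padding it to $n$ bits and using this code.

**Lemma 2.** Let $X$ be uniform on $\{0,1\}^k$ and independent of $\Theta$. An estimate computed from $\Theta$ and $z$ further bits equals $X$ with probability at most $2^{z-k}$.

*Proof.* For fixed $\Theta$, at most $2^z$ estimates are possible. ∎

In a graph of degree at most $2\Delta$, each vertex lies in at most $(2e\Delta)^n$ connected sets of size $n$. This standard bound gives the following form of the local lemma.

**Lemma 3.** Attach independent random variables to the vertices of such a graph, where $\Delta\ge40$. For each connected $\Omega$, let an event depend only on the variables in $\Omega$ and have probability at most $\Delta^{-2|\Omega|}$. With positive probability, none of these events occurs.

*Proof.* Put $x_\Omega=(2/\Delta^2)^{|\Omega|}$. The $x_\Omega$ of the sets containing any one vertex sum to at most $1/2$. Hence $\prod_{\Omega'\cap\Omega\ne\emptyset}(1-x_{\Omega'})\ge2^{-|\Omega|}$, and the asymmetric local lemma [23] applies. ∎

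## III. System Model and Problem Formulations

### A. Data Gathering with Broadcasting

We use the model of [1]. The $N$ non-sink nodes hold independent fair bits. In each slot, one predetermined node broadcasts a bit computed from its input, its private coins and its earlier receptions. Noise is independent across links and slots, and one of the following holds.

**(A.1a)** Every link is a binary symmetric channel (BSC) with crossover probability $\epsilon\in(0,1/2)$.

**(A.1b)** Every link is a binary erasure channel (BEC) with erasure probability $\epsilon\in(0,1)$.

We define $\mathscr C(\mathcal G)$ as the fewest broadcasts with which the sink recovers all inputs with probability at least $2/3$.

In both models we regard each reception as *lost* independently with probability $\eta$. For the BSC, $\eta=2\epsilon$ and a lost reception shows a fresh fair bit. For the BEC, $\eta=\epsilon$ and it shows an erasure. For a given scheme, the *weight* of a set of links is the number of receptions on them. The set is *lost* if all these receptions are lost.

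### B. Network Models

Networks are simple directed graphs, subject to one assumption.

**(A.2)** Every node has a directed path to the sink.

## IV. Main Techniques: Multiscale Graph Codes

Our code makes any difference between two inputs spread to many nodes. Stage $j$ forces a difference that occupies $2^j$ nodes to reach twice as many. A receiver keeps only a small *slice* of each message, so that one decoding failure does limited damage. Finally, every node reports one check symbol to the sink.

A stage needs a broadcast order that works wherever the difference lies. A *sweep* of a directed multigraph is a sequence of vertices. Its *width* is the largest number of occurrences of one vertex. A flow *follows* the sweep if at step $i$ it moves only along out-edges of the $i$th vertex, with at most one unit on each edge. Flow may be fractional and may wait at vertices.

**Lemma 4.** For every directed multigraph and every $m\ge2$, there is a sweep of width $2^{O(\sqrt{\log m})}$ with the following property. Let $P\subseteq Q$ be vertex sets such that $Q$ spans at most $m$ edges, and every $U$ with $P\subseteq U\subseteq Q$ has at least $\kappa$ outgoing edges. Then a flow of value $\kappa/4$ from $P$ to the complement of $Q$ follows the sweep.

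*Proof.* See Appendix A. ∎

## V. Multiscale Graph Codes in a General Graph

### A. Communication Complexity Lower Bound

**Theorem 1.** Under (A.1a) or (A.1b), $\mathscr C(\mathcal G)=\Omega(\Phi(\mathcal G))$.

*Proof.* Let $u$ broadcast $t_u$ times in an optimal scheme. Inputs at distance at least $l$ affect the sink only through broadcasts made at distance exactly $l$. By Lemma 2, these broadcasts are at least as numerous as those inputs. Summing over $l$ gives $\mathscr C\ge\sum_vd(v)\ge N$.

Choose a constant $\theta_0\in(0,1]$ with $\eta^{\theta_0\lambda}\ge N^{-1/2}$. Call a set $S$ with $1\le|S|\le\lambda$ *weak* if the left side of (1) is below $\theta_0$. Let $S'\subseteq S$ consist of the nodes for which the first entry attains the minimum. Then
$$\sum_{u\in S'}t_un_u(S)<\theta_0\lambda,\qquad\sum_{u\in S\setminus S'}t_u<|S|.$$
With probability at least $N^{-1/2}$, all links from $S'$ to the outside of $S$ are lost. In that case fewer than $|S|$ broadcast bits leave $S$, so the sink succeeds with probability at most $1/2$.

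For disjoint weak sets, these loss events are independent of one another and of the inputs. If there were $2\sqrt N$ disjoint weak sets, the success probability would be at most $1/2+e^{-2}/2<2/3$. Hence the union $Z$ of a maximal disjoint family has at most $2\lambda\sqrt N$ nodes, and it meets every weak set.

Start from $t/\theta_0$. For each node of $Z$, add $\lambda$ to the first $\lambda$ non-sink nodes of a path from it to the sink. Every weak set is left by one of these paths, through a link whose tail received this addition. That tail alone satisfies (1). Therefore $\tau\le\mathscr C/\theta_0+2\lambda^3\sqrt N=O(\mathscr C)$. ∎

### B. In-network Computing Algorithm

**Theorem 2.** Under (A.1a) or (A.1b), there is a number $\widehat\Phi\le\Phi(\mathcal G)$, computable in polynomial time, and a scheme with error probability at most $1/N$ that uses at most
$$\widehat\Phi\cdot\log(2s)\cdot2^{O(\sqrt{\log\log N})}$$
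broadcasts.

Replacing erasures by coin flips reduces the BEC to a BSC, so we assume (A.1a). Set
$$\Delta=\lceil s\rceil\lambda^3,\quad h=16\Big\lceil\frac{\log N}{\log\Delta}\Big\rceil\le\lambda,\quad\beta=10^{-4},\quad\gamma=\Big\lceil\frac4\beta\log\Delta\Big\rceil .$$
Let $q$ be a power of two in $[\Delta^8,2\Delta^8)$, and define $L$ by $h/8<2^L\le h/4$.

*An auxiliary network.* Each node with more than $2h$ out-links keeps $2h$ of them. Next, let $w$ be the sink or a node with more than $\Delta$ remaining in-links. Divide its in-links into as few groups of size at most $\Delta$ as possible. Redirect each group to one node of a new directed cycle of $h+1$ *virtual* nodes. The node $w$ hosts these cycles and simulates them at no cost. Virtual nodes have input zero and the distance of their host.

Delete the sink and call the result $H$. It has at most $2N$ nodes and degree at most $2\Delta$. The distances of its virtual nodes sum to at most
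$$\frac{2(h+1)}\Delta\cdot2h\cdot s\sum_ud(u)\le\sum_ud(u).\tag{2}$$

Consider (1) on $H$, with $h$ in place of $\lambda$ and with $t_u=h$ at virtual nodes:
$$\sum_{u\in S}t_u\min\{n_u(S)/h,\,1/|S|\}\ge1\qquad(1\le|S|\le h).\tag{3}$$
Every solution of (1) satisfies (3). Indeed, a set containing a virtual node is left by a link of that node's cycle. For any other set, either $n_u(S)$ has not decreased or it is at least $h$.

Let $\widehat\Phi$ be $\sum_vd(v)$ plus the minimum of $\sum_ut_u$ under (3), both sums being over physical nodes. Then $\widehat\Phi\le\Phi$. The constraint for $S$ follows from those for its connected components, averaged with weights proportional to their sizes. There are $N\Delta^{O(h)}=N^{O(1)}$ connected sets of size at most $h$, so $\widehat\Phi$ is computable in polynomial time.

Take an optimal $t$, round it up, and cap it at $h$. This preserves (3) and at most doubles the sum, because the singleton constraints give $t_u\ge1$. They also show that $u$ has at least $h/t_u$ out-neighbors.

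Let $j(u)$ be the largest $j\ge0$ with $2^j\le h/(4t_u)$, or zero if there is none. Then
$$j(u)\le L,\qquad t_u2^{j(u)}>h/8.\tag{4}$$
Call $u$ *light* in stage $j$ if $j<j(u)$, and *heavy* otherwise.

*The order of broadcasts.* For stage $j$, put
$$k=2^j,\qquad a_u=16\min\{t_u,k\},\qquad c_u=32\lceil t_uk/h\rceil .$$
Form a multigraph with two vertices $u,\hat u$ for each node of $H$. It has $a_u$ edges $u\to\hat u$, and $c_u$ edges $\hat u\to w$ for each link $(u,w)$. Lemma 4 with $m=80h^3$ gives a sweep of width $W=2^{O(\sqrt{\log\log N})}$.

**Algorithm 1.** Each node keeps a *record* over $\mathbb F_q$, which initially holds its input.

- **Step 1 (stages $j=0,\dots,L-1$).** Follow the sweep of stage $j$. At each occurrence of $u$ or $\hat u$, node $u$ broadcasts, at strength $\gamma t_u$, a polynomial of degree less than $a_u$. Its coefficients are linear forms in the record of $u$. Each out-neighbor evaluates the decoded polynomial at $c_u$ points, with disjoint sets of points for different neighbors. These values form its *slice*. If $u$ is heavy, the slice is appended to the receiver's record at once. If $u$ is light, it is appended just before stage $j(u)$ starts.
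- **Step 2 (stage $L$).** Each node computes one linear form in its record, called its *check*. The checks travel along a shortest-path tree of $\mathcal G$. A physical node whose subtree hosts $\nu$ nodes of $H$ forwards their checks at strength $\gamma\nu$.
- **Step 3.** The sink outputs any input that explains the received checks under a sparse set of faults, as defined next.

There are two kinds of *fault*. A failed decoding in Step 1 on a link $(u,w)$ has size $t_u$ and touches $u$ and $w$. A check that passes through a failed block in Step 2 has size one and touches its node. A faulty slice or check may take any value. A set of faults is *sparse* if, for every connected $\Omega$ in $H$, the faults touching $\Omega$ have total size at most $\beta(|\Omega|+h)$.

### C. Upper Bounds on the Error Probability and the Number of Broadcasts

Over the whole algorithm, the links at one node carry at most $2\Delta\cdot2LW\cdot32h\le\Delta^2$ slice symbols.

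**Lemma 5.** The faults are sparse with probability at least $1-1/N$.

*Proof.* Fix a connected $\Omega$ of size $n$, and let $F$ be the total size of the faults touching it. We bound $\mathbb E\,2^{\gamma F/2}$ using the independence of decoding failures. Step 1 contributes a factor at most $(1+2^{-\gamma/2})^{\Delta^2n}\le e^n$.

In Step 2, a block holding $\nu$ checks contributes a factor at most $1+2^{-\gamma\nu/2}$. Only blocks on the $n$ tree paths from $\Omega$ matter, and $\nu$ strictly increases along each path. So Step 2 also contributes at most $e^n$.

Markov's inequality gives $\Pr(F>\beta(n+h))\le e^{2n}\Delta^{-2(n+h)}$. Sum this over the at most $2N(2e\Delta)^n$ connected sets of each size, and use $\Delta^h\ge N^{16}$. ∎

We now choose the linear forms. A *run* is an execution in which prescribed *offsets* are added to some slice symbols. A node is *active* when its record is nonzero. A *local run* on $\Omega$ has inputs in $\{0,1\}^\Omega$ and offsets on links touching $\Omega$, and all other nodes broadcast zero polynomials.

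A connected set $\Omega$ of size $n$ is *bad* in either of two cases.

- We have $n\ge2^L$, and some local run with at most $n/4$ offsets ends with all of $\Omega$ active and at least $3n/4$ of its checks equal to zero.
- We have $k=2^j\le n<2k$ with $j<L$, and some local run with at most $k$ offsets satisfies three conditions:
  1. At least $k$ nodes of $\Omega$ are active at the start of stage $j$.
  2. In stage $j$, the light nodes of $\Omega$ broadcast only zero polynomials.
  3. In stage $j$, all slices from heavy nodes of $\Omega$ to nodes outside $\Omega$ are zero, offsets included.

**Lemma 6.** The linear forms can be chosen so that no set is bad.

*Proof.* Choose all forms independently and uniformly. Whether $\Omega$ is bad depends only on the forms in $\Omega$. By Lemma 3, it suffices to bound its probability by $\Delta^{-2n}$. The number of choices of inputs and at most $e'$ offsets is at most
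$$2^n\sum_{i\le e'}\binom{\Delta^2n}{i}q^i\le6^n(q\Delta^2)^{e'}.$$

In the first case, the checks of active nodes are independent and uniform. The probability is therefore at most $6^n(q\Delta^2)^{n/4}2^nq^{-3n/4}\le\Delta^{-2n}$.

In the second case, fix the inputs, the offsets and a history $S_0\subseteq S_1\subseteq\cdots\subseteq\Omega$ with $|S_0|\ge k$. Here $S_i$ is the set of active nodes after step $i$ of stage $j$. There are at most $(2\Delta^2)^n$ histories. If $u$ broadcasts at step $i$, put $n_i=n_u(S_i)$ and
$$e_i=\begin{cases}\min\{a_u,c_un_i\},&u\in S_{i-1},\\0,&\text{otherwise.}\end{cases}$$
Given the past, an active node broadcasts a uniform polynomial. If the node is light, this polynomial must vanish. If it is heavy, the polynomial must take prescribed values at the $c_un_i$ points of its neighbors outside $S_i$. So the history occurs, together with conditions 2 and 3, with probability at most $q^{-\sum e_i}$.

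We claim that $\sum e_i\ge4k$. If $S_0\subseteq S\subseteq\Omega$, then $k\le|S|\le h$, and (3) implies
$$\sum_{u\in S}\min\{a_u,c_un_u(S)\}\ge16\sum_{u\in S}\min\{k,\,t_u,\,t_ukn_u(S)/h\}\ge16k.$$
Apply Lemma 4 with $P=S_0$ and $Q=\{u,\hat u:u\in\Omega\}$. It gives a flow of value $4k$ that follows the sweep and leaves $\Omega$.

On each walk of this flow, take the first hop $u\to\hat u\to w$, at steps $i<i'$, for which $w\notin S_{i'}$. Then $u\in S_{i-1}$. If $a_u\le c_un_i$, charge the walk to step $i$, which carries at most $a_u=e_i$ units. Otherwise $c_un_{i'}<a_u$, and we charge it to step $i'$, which carries at most $c_un_{i'}=e_{i'}$ units to nodes outside $S_{i'}$. This proves the claim.

The probability that $\Omega$ is bad is thus at most $(12\Delta^2)^n(q\Delta^2)^kq^{-4k}\le\Delta^{-2n}$. ∎

*Proof of Theorem 2.* By (2), the number of broadcasts is $O(LW\gamma\widehat\Phi)$, which has the stated order. By Lemma 5, it remains to show that two different inputs cannot produce the same received checks under sparse faults.

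Suppose they do, and subtract the two executions. By linearity we obtain a run with nonzero input. Its offsets and nonzero checks occur only at faults of the two executions. Among the nodes active at its end, take a connected component $\Omega_0$ containing a nonzero input. The faults touching $\Omega_0$ have total size at most $2\beta(|\Omega_0|+h)$.

Suppose first that $|\Omega_0|\ge2^L$. Then this total is at most $18\beta|\Omega_0|$. A fault of size $t_u$ affects at most $32t_u$ slice symbols. So there are at most $|\Omega_0|/4$ offsets and at most $|\Omega_0|/4$ nonzero checks. The outside neighbors of $\Omega_0$ are never active, so $\Omega_0$ is bad, a contradiction.

Now suppose that $|\Omega_0|<2^L$, so the total fault size is at most $3\beta h$. Let $j$ be the largest index such that $\Omega_0$ contains a connected set of at least $k=2^j$ nodes active at the start of stage $j$. Then $0\le j<L$. Let $\Omega$ be the component containing that set among the nodes active at the end of stage $j$. Maximality of $j$ gives $k\le|\Omega|<2k$.

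Until the end of stage $j$, the run on $\Omega$ is a local run, and conditions 1 and 3 hold. Only offsets on slices from senders with $j(u)\le j$ matter. By (4), such a slice has at most $288t_uk/h$ symbols. There are therefore at most $864\beta k\le k$ relevant offsets.

Since $\Omega$ is not bad, some light $u\in\Omega$ broadcasts a nonzero polynomial in stage $j$. It has fewer than $16k$ roots, so fewer than $k/2\le h/(16t_u)$ of its correct slices vanish. At most $3\beta h/t_u$ of its slices are faulty. Hence at least
$$\frac h{t_u}\Big(1-\frac1{16}-3\beta\Big)\ge2^{j(u)}$$
out-neighbors of $u$ are active at the start of stage $j(u)>j$. Together with $u$ they form a connected subset of $\Omega_0$. This contradicts the choice of $j$. ∎

### D. Comparison between the Upper Bound and the Lower Bound

**Corollary 1.** If $\log s\le(\log N)^{o(1)}$, then $\mathscr C=\Phi\cdot(\log N)^{o(1)}$ for both channels, and $\mathscr C$ can be estimated within $(\log N)^{o(1)}$ in polynomial time.

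The program accounts for both extremes of [1]. Bounded out-degrees give $\tau=\Theta(N\log N)$, while out-degrees at least $2\lambda$ give $\tau=N$. The next example lies in between.

A *core* is a complete digraph with a distinguished *head*. A *drain* consists of $m^2$ layers of $m^2$ nodes. It has all links from the head to the first layer, from each layer to the next, and from the last layer to the sink.

**Example 1.** Let $m=\lfloor\lambda^{1/5}\rfloor$. Take many copies of a gadget consisting of a core of $m^4$ nodes, a drain, and a path of $m$ nodes from the head to the sink. Every path node and drain node also links to its whole core. All distances are $O(m)$.

Apply (1) to the core together with an initial part of the path and an initial set of layers. It follows that either every path node has $t_u\ge\lambda/2$, or every layer has total at least $m^4/2$. So each gadget contributes $\Omega(m^6)$ to $\tau$.

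Conversely, put $t_u=\lambda$ on the head and the path, and $t_u=2\lambda/m^4$ elsewhere. A set meeting the head or the path satisfies (1). Any other set in the gadget either contains half the core, which links to the head, or misses half the core, to which all its nodes link. So $t$ is feasible, and
$$\mathscr C=N(\log N)^{2/5+o(1)}.$$
The bounds of [1] place this exponent only between $1/5$ and $1$.

## VI. Networks of Large Stretch

Throughout this section we assume (A.1a) and put $\theta=1/(4\log(1/\epsilon))$.

### A. A Lower Bound for Distant Listeners

A node far from the sink can afford to send only a short summary of what it hears. If it hears a source unreliably, that summary says almost nothing about the source. We need this fact for many listeners at once.

A *far path* is a directed path to the sink whose nodes have no other links, except for links into its first node. Consider a network whose non-sink nodes are divided into $K$ *units* and several far paths. The sink has no outgoing links, and there are no links between units.

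Fix a scheme, and group some of the far paths into $P$ disjoint *parties*. Choose one node on each of these paths, and suppose that the chosen nodes of each party broadcast at most $\ell$ bits in total.

Suppose a unit has a string $X$ of $k$ inputs, a string $Y$ of at most $z$ broadcast bits, a link set $F$ of weight at most $f$, and link sets $\Gamma_p\subseteq\Gamma_p^+$ for each party $p$. All these links have their tails in the unit. Let $\omega$ comprise the unit's inputs, its coins and the noise on links with tails in it, except for $X$ and the noise on $F$ and the sets $\Gamma_p^+$. Call the unit *exposed* if the following hold.

- **(E1)** What party $p$ hears from the unit is a function of $\omega$ and the bits received on $\Gamma_p$. What a far path outside the parties hears from it is a function of $\omega$.
- **(E2)** If $\Gamma_p^+$ is lost and only the fresh bits on $\Gamma_p$ vary, then the other parties hear no change. Also, $Y$ determines what the sink hears directly from the unit.
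- **(E3)** If $F$ is lost and only $X$ varies, then $Y$ determines what the sink hears directly from the unit. Also, the bits received on $\Gamma_p$ stay fixed whenever $\Gamma_p^+$ has weight greater than $y$.

**Lemma 7.** If at least $K/2$ units are exposed, the success probability is at most
$$2^{(P+1)z-k}+P^2\epsilon^{-y}\sqrt{2\ell/K}+\sqrt{2(2\epsilon)^{-f}/K}.$$

*Proof.* See Appendix B. ∎

**Theorem 3.** For $(\log K)^{12}\le D\le K^{1/3}$, there is a network with $N=\Theta(K)$, stretch $D$, $\Phi=O(N)$ and $\mathscr C=\Omega(N\log D)$.

*Proof.* Take $P=2\lceil\log K\rceil$ far paths of $D$ nodes. Link each of $K$ sources to the sink and to the first node of every path. Taking $t_u=1$ on sources and $t_u=\lambda$ on paths shows that $\Phi=O(N)$.

Put $y=\theta\log D$, and suppose a scheme uses at most $Ky/2$ broadcasts. Regard each source as a unit and each path as a party. At least half the sources broadcast at most $y$ bits. Each of them is exposed, with $X$ its input, $Y$ empty, $F$ its link to the sink, and $\Gamma_p=\Gamma_p^+$ its link to path $p$. Choosing the cheapest node of each path gives $\ell\le K\log D/D$. Since $\epsilon^{-y}=D^{1/4}$, Lemma 7 bounds the success probability by $1/2+o(1)$. ∎

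### B. Hardness of Estimating the Number of Broadcasts

**Theorem 4.** There is a constant $c>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$, no polynomial-time algorithm approximates $\mathscr C(\mathcal G)$ within a factor $(\log N)^c$ on all networks.

We reduce from the following problem. A *constraint* $a$ is an $R$-tuple of distinct variables $b$, with maps $\pi_{a,b}:\Sigma\to\Sigma$. Under a labeling $\alpha$, variables $b,b'$ *agree* in $a$ if $\pi_{a,b}(\alpha_b)=\pi_{a,b'}(\alpha_{b'})$.

**Lemma 8.** Given $R\ge2$ and $\delta\in(0,1)$, a 3SAT formula of size $n$ can be converted in time $n^{O(\log(R/\delta))}$ into a set $\mathcal A$ of constraints with these properties.

- Two constraints share at most one variable.
- Every variable lies in exactly $\rho$ constraints, and $\rho,|\Sigma|\le(R/\delta)^{O(1)}$.
- If the formula is satisfiable, some labeling makes all pairs agree in all constraints.
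- Otherwise, under every labeling, a random pair of distinct variables in a random constraint agrees with probability at most $\delta$.

*Proof.* See Appendix C. ∎

*Proof of Theorem 4.*

**1) The network.** Let $\nu$ be a multiple of $40$, and put $R=100^\nu$, $\delta=R^{-6}$ and $g=2^{\nu/40}$. Index the positions in a constraint by $[100]^\nu$. A *box* is a product of $\nu$ subsets of $[100]$, each of size one or two. There are $n_B=5050^\nu$ boxes. The smallest box containing $I$ and $J$ is denoted $B(I,J)$. For fixed $J$, it determines $I$.

Put $T=n_BR|\Sigma|$ and $m=10^{C_0\nu}$, with the integer constant $C_0$ large enough that $T,\rho\le m^{1/20}$. Set
$$\Lambda=m^{10},\qquad K=2^\Lambda,\qquad r=\Lambda/g^2,\qquad D=2^r .$$
Choose $\nu=\Theta(\log\log n)$ so that $|\mathcal A|\le2^\Lambda$ and $\Lambda=O(\log n\log\log n)$.

We use the cores and drains of Section V-D, with this value of $m$.

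- A *source module* of length $l$ has a core of $m^9$ nodes and a *track*: head $\to p_1\to\cdots\to p_l\to$ sink.
- A *relay module* of length $l$ has a core of $m^6$ nodes, a drain, and a track $p_1\to\cdots\to p_{l+1}$.

All track nodes and drain nodes link to the whole core of their module. A module *feeds* a relay module or far path through a link into the first node of that track or path. This link starts at the head of a source module, or at the last track node of a relay module.

There are $K$ identical units, each containing the modules below. All but the sources are relay modules.

| Module | Length | Fed by |
|---|---|---|
| source $(a,J)$, $J\in[100]^\nu$ | $Tg^2/R$ | nothing |
| box $(a,B)$ | $TR/n_B$ | sources $(a,J)$ with $J\in B$ |
| label $(b,\alpha)$, $\alpha\in\Sigma$ | $T\rho$ | boxes $(a,B)$ with $b\in a$ at a position in $B$ |
| edge $(a,b,\sigma)$, $b\in a$, $\sigma\in\Sigma$ | $T$ | labels $(b,\alpha)$ with $\pi_{a,b}(\alpha)=\sigma$ |

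For each $(a,\sigma)$ there is one far path of $D$ nodes, fed by the edges $(a,\cdot,\sigma)$ of all units.

We have $2^\Lambda\le N\le2^{3\Lambda}$. So the construction takes time $n^{O(\log\log n)}$, and $g=(\log N)^{\Omega(1)}$. Put $M=T\Lambda K|\mathcal A|$. It suffices to show that $\mathscr C=O(M)$ for satisfiable formulas and $\mathscr C>gM$ for the others.

**2) Satisfiable formulas.** Let $C$ be a large constant. Each unit has at most $4T|\mathcal A|$ modules, so we can spend $O(\Lambda)$ broadcasts on each.

*Gathering at the heads.* A module whose core has $n_c$ nodes has at most $2n_c$ nodes. Each broadcasts its input at strength $C\Lambda/n_c$. Each core node then knows the module's whole input word, except with probability $2^{-C\Lambda/(2n_c)}$, independently of the others. Take a binary code of constant rate and constant relative distance. The $i$th core node sends the $i$th of $n_c$ pieces of the codeword, at the same strength. The head fails only if a constant fraction of the pieces are wrong, which has probability $2^{-\Omega(C\Lambda)}$.

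*Using the drains.* A relay head broadcasts its word at strength $C\Lambda$. Each drain node takes the majority of the words it receives and forwards it at strength $Cm^6$. The last layer uses strength $Cm^8$, and the sink takes the majority. The cost is $O(\Lambda)$.

If three quarters of a layer are correct, each node of the next layer is wrong independently with probability $2^{-\Omega(Cm^8)}$. So three quarters of the next layer are correct, except with probability $2^{-\Omega(C\Lambda)}$. The same bound holds for the sink.

*Delivering the source words.* Each source sends its word along its own track at strength $3r$. The sink's copy is wrong with probability at most $D^{-2}$, independently across units. For each $(a,J)$, at most $K/D$ copies are wrong, except with probability $(e/D)^{K/D}$.

Let $\alpha$ be a satisfying labeling, with common image $\sigma_a$ in constraint $a$. For each position $I$, with variable $b$, send the word of $(a,J)$ through box $(a,B(I,J))$, label $(b,\alpha_b)$ and edge $(a,b,\sigma_a)$. A track carries at most $2\rho Rm^9\le\Lambda/R$ bits, which it forwards at strength $C\Lambda/R$. By the table, all tracks together cost $O(M)$.

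The $R$ routes of one word use disjoint links. By taking a majority, the first node of far path $(a,\sigma_a)$ learns the word, except with probability $2^{-\Omega(C\Lambda)}$. For each $J$, this node sends the sink $2K/D$ Reed–Solomon parity symbols of the $K$ words, over a field of size $2K$. These correct the sink's copies, at cost $O(\Lambda K)$. The far paths forward their own inputs at cost $O(D^2)$ each.

The total cost is $O(M)$, and a union bound shows that the error probability tends to zero.

**3) Unsatisfiable formulas: averaging.** Suppose a scheme uses at most $gM$ broadcasts. The *bottleneck* of a module is the forward track link out of the node among $p_1,\dots,p_l$ that broadcasts least. Write $y(\cdot)$ for its weight.

For a unit $i$ and a constraint $a$, let $\mathrm{cost}(i,a)$ count

- the broadcasts of the source, box and edge modules of $a$ in unit $i$,
- a $1/\rho$ share of the broadcasts of its variables' label modules in that unit, and
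- a $1/K$ share of the broadcasts of its far paths.

The average cost is at most $gT\Lambda$. Call $(i,a)$ *cheap* if $\mathrm{cost}(i,a)\le8gT\Lambda$ and the costs $\mathrm{cost}(i,a')$ of the constraints meeting $a$ sum to at most $8R\rho gT\Lambda$. At least three quarters of the pairs are cheap. For a cheap pair,
$$\sum_Jy(a,J)\le\frac{8R\Lambda}g,\quad\sum_By(a,B)\le\frac{8g\Lambda n_B}R,\quad\sum_{b\in a,\alpha}y(b,\alpha)\le8g\Lambda,\quad\sum_{b,\sigma}y(a,b,\sigma)\le8g\Lambda .\tag{5}$$

Put $\zeta(b,\sigma)=\sum_{\alpha:\pi_{a,b}(\alpha)=\sigma}y(b,\alpha)$. Within each unit, label the variables independently at random. Whenever $\sum_\alpha y(b,\alpha)\le8g\Lambda$, give $b$ the label $\alpha$ with probability at least $y(b,\alpha)/(8g\Lambda)$. By Lemma 8 and Markov's inequality, at least half of all pairs $(i,a)$ are cheap and satisfy
$$\sum_\sigma\sum_{b\ne b'}\zeta(b,\sigma)\zeta(b',\sigma)\le4\delta R^2(8g\Lambda)^2=(16g\Lambda/R^2)^2 .$$
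Fix $a$ for which this holds in at least $K/2$ units. In such a unit, let $b_\sigma$ maximize $\zeta(b,\sigma)$. Every other $\zeta(b,\sigma)$ is at most $16g\Lambda/R^2$, so
$$\sum_{b\ne b_\sigma}\zeta(b,\sigma)\le16g\Lambda/R .\tag{6}$$

**4) Unsatisfiable formulas: these units are exposed.** We define $P=R+|\Sigma|$ parties.

- Party $\sigma$ is the far path $(a,\sigma)$. The set $\Gamma_\sigma=\Gamma_\sigma^+$ consists of the bottlenecks of the edges $(a,\cdot,\sigma)$.
- Party $b\in a$ consists of the far paths of all other constraints containing $b$. The set $\Gamma_b$ consists of the bottlenecks of the labels $(b,\cdot)$. The set $\Gamma_b^+$ also includes those of the edges $(a,b,\cdot)$.

The parties are disjoint because two constraints share at most one variable. Choosing the cheapest node of each path gives $\ell\le8R\rho gT\Lambda K/D\le\Lambda^2K/D$.

Put $y=\theta r$, and call a party *strong* if $\Gamma_p^+$ has weight greater than $y$. By (5), at most $g^4$ parties of each kind are strong. Call a position *blocked* if its variable is strong or equals $b_\sigma$ for a strong $\sigma$. At most $2g^4$ positions are blocked.

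Say that $J$ is *close* to $I$ if they agree in at least $\nu/10$ coordinates. We use $\sum_{j\le\nu/10}\binom\nu j\le1.39^\nu$. The fraction of $J$ close to some blocked position is at most
$$2g^4(1.39\cdot100^{-1/10})^\nu=o(1).$$
A box containing $I$ has at most $1.39^\nu$ points not close to $I$, because a point of the box is determined by where it agrees with $I$. Consider the bottleneck weight of the boxes that contain both $J$ and a blocked position. Summed over the remaining $J$ and divided by $R$, it is at most
$$\frac{2g^4\cdot1.39^\nu}R\cdot\frac{8g\Lambda n_B}R=16g^5(1.39\cdot0.505)^\nu\Lambda=o(\Lambda).$$

Together with (5) and (6), this lets us choose $J$ so that the following set $F$ has weight $o(\Lambda)$. It consists of the bottlenecks of

- the source $(a,J)$,
- the boxes of $a$ containing $J$ and a blocked position, and
- the labels $(b,\alpha)$, $b\in a$, for which $\sigma=\pi_{a,b}(\alpha)$ is strong and $b\ne b_\sigma$.

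Let $X$ be the $k=m^9$ inputs of the core of $(a,J)$. Let $Y$ contain the broadcasts of the cheapest drain layer of every box of $a$, every label of a variable of $a$, and every edge $(a',b,\sigma)$ with $b\in a$. A drain has $m^2$ layers, so $z\le24R\rho gTm^8$. Hence $(P+1)z=o(k)$.

We now check the three conditions. Information passes between modules only from sources to boxes to labels to edges.

For (E1), another constraint containing $b$ contains no other variable of $a$. It is therefore affected by the sources and boxes of $a$, and by the label bottlenecks of $a$'s variables, only through $\Gamma_b$. Constraints disjoint from $a$ are unaffected, and $\Gamma_\sigma$ cuts every track that feeds party $\sigma$.

For (E2), bits received on $\Gamma_b$ can reach another party only through the edges $(a,b,\cdot)$, whose bottlenecks are lost. Bits received on $\Gamma_\sigma$ reach no other party. Every affected drain is covered by $Y$.

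For (E3), losing $F$ cuts the source's own track and makes the labels at blocked positions independent of $X$. It also cuts every remaining label that feeds an edge of a strong $\sigma$. Again, every affected drain is covered by $Y$.

Lemma 7 now bounds the success probability by
$$2^{-(1-o(1))k}+2P^2\Lambda D^{-1/4}+2^{-(1/2-o(1))\Lambda}=o(1).$$
Therefore $\mathscr C>gM$. ∎

## VII. Conclusions

One linear program determines the cost of data gathering within $(\log N)^{o(1)}$ whenever the stretch is $2^{(\log N)^{o(1)}}$. For unrestricted BSC networks, no efficiently computable parameter does so, under the assumption of Theorem 4.

Several questions remain open. Our characterization is not within a constant factor. Sweeps of polylogarithmic width would reduce the loss to $\log(2s)(\log\log N)^{O(1)}$, while [3] shows that a loss of $\log\log N$ against $\Phi$ is unavoidable for the BSC. We do not give an efficient decoder. We also do not know the best exponent in Theorem 4, or whether that theorem holds for erasures.

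## Appendix A: Proof of Lemma 4

Call a sweep *universal* if, for every family of edge-disjoint paths, some flow following it moves the multiset of their starts to the multiset of their ends. Any one family can be served with width one: cancel its cycles and use a topological order. Let $\iota$ list every vertex once.

We use the following composition rule. If every strong component has a universal sweep of width $w$, then the graph has one of width $w+1$. To obtain it, take the components in topological order, and follow each component's sweep by a list of its vertices.

**1) Mixing.** This step is the cut-matching argument of [13], [14]. Call a multiset $Z$ of $n$ vertices *linked* if any two submultisets of equal size can be joined by edge-disjoint paths. We show that a single sweep of width $O(\log^2n)$, called a *mixer*, can move any submultiset to any other of equal size.

Place a unit of a different commodity at each element. Let $p_x\in\mathbb R^n$ be the holdings at $x$, and put $\Psi=\sum_x\|p_x-\mathbf 1/n\|^2$. For a standard Gaussian vector $\xi$, put $a_x=\langle\xi,p_x-\mathbf 1/n\rangle$, so that $\sum_xa_x=0$. By the Paley–Zygmund inequality and Gaussian tails, some $\xi$ satisfies
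$$\sum_xa_x^2\ge\Psi/2,\qquad(a_x-a_{x'})^2\le O(\log n)\|p_x-p_{x'}\|^2\quad\text{for all }x,x' .$$

Split $Z$ at a median $\mu$ of the $a_x$, and join the halves in both directions. This gives a permutation $\pi$, which fixes the median element if $n$ is odd. Send half the holdings of $x$ to $\pi(x)$, using width two. Then $\Psi$ decreases by $\frac14\sum_x\|p_x-p_{\pi(x)}\|^2$. Since
$$\sum_x(a_x-a_{\pi(x)})^2\ge\sum_x(a_x-\mu)^2\ge\Psi/2,$$
the decrease is $\Omega(\Psi/\log n)$.

After $O(\log^2n)$ rounds, every entry of every $p_x$ is at least $1/(2n)$. Each path carried half a unit, so we may double the flow and send $1/n$ between all ordered pairs simultaneously. One copy of this sweep spreads any submultiset uniformly. A second copy collects the flow at any desired submultiset.

**2) Separators.** In a graph $C$, let $Y$ be a smallest edge set such that every strong component of $C-Y$ has at most half the edges of $C$. We claim that the tails of $Y$ form a linked multiset.

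In any vertex partition $(U,U')$, one side, say $U$, spans at most half the edges. Replace the edges of $Y$ not inside $U'$ by all edges crossing the partition in one direction. The resulting set is still feasible. So each direction has at least as many edges as $Y$ has tails in $U$. The claim follows from Menger's theorem.

**3) Small graphs.** We show that a graph with at most $m$ edges has a universal sweep of width $2^{O(\sqrt{\log m})}$. Fix $R=2^{\lceil\sqrt{\log m}\rceil}$.

Given a graph with $m'\le m$ edges, apply part 2 repeatedly to strong components with more than $m'/R$ edges. This deletes an edge set $X$ whose tails form at most $R^2$ linked multisets $Z_a$. Recursion and composition give a universal sweep $\sigma$ for the remaining graph.

For each ordered pair $(a,b)$, fix a largest edge-disjoint family of paths from distinct elements of $Z_a$ to distinct elements of $Z_b$. Our sweep begins with $\sigma$. For each pair, it then runs the mixer of $Z_a$, the fixed family, and the mixer of $Z_b$. It ends with $\iota$ and $\sigma$.

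To serve a given family, use the first $\sigma$ for all parts before a first edge of $X$, and for paths avoiding $X$. The middle parts run from the tail of the first $X$-edge to the tail of the last. Those going from $Z_a$ to $Z_b$ are no more numerous than the fixed family, so the corresponding block serves them. Finally, $\iota$ crosses the last $X$-edges and $\sigma$ serves the rest.

The width satisfies $w(m')\le2w(m'/R)+O(R^4\log^2m)$, and the recursion has depth $O(\sqrt{\log m})$.

**4) Arbitrary graphs.** Let $X$ be a smallest edge set whose deletion leaves strong components with at most $m$ edges each. By part 3 and composition, the remaining graph has a universal sweep $\sigma$ of width $2^{O(\sqrt{\log m})}$.

For $U\subseteq Q$, let $x(U)$ count the $X$-edges inside $U$, and let $o(U)$ count all edges leaving $U$. Exchanging the former for the latter keeps $X$ feasible. Hence $x(U)\le o(U)$.

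Build a flow from $P$ to the complement of $Q$ by augmenting paths. Give length one to the edges of $X$ and their reversals, and length zero to all others. Suppose the current value is below $\kappa/2$, and let $B_i$ be the residual ball of radius $i$ around $P$. If $B_i\subseteq Q$, more than $o(B_i)/2$ residual edges leave it. They correspond to distinct edges of $X$, so
$$x(B_{i+1})\ge x(B_i)+\max\{1,x(B_i)/2\}.$$
Since $x(Q)\le m$, some augmenting path has length $O(\log m)$.

We obtain at least $\kappa/2$ edge-disjoint paths using $O(\kappa\log m)$ edges of $X$ in total. At least half of them use $O(\log m)$ each. Repeating $\sigma\iota$ a total of $O(\log m)$ times serves these paths, one $X$-edge at a time. ∎

## Appendix B: Proof of Lemma 7

**1) An information inequality.** Let $U_1,\dots,U_n$ be independent, each uniform on at most $2^y$ values. Let $Y_j=\phi_j(U_j)$, and let $M$ be an $\ell$-bit function of all the $U_j$. Write $\mu_j(v)$ for the law of $(M,(Y_i)_{i\ne j})$ given $U_j=v$. Write $\bar\mu_j(w)$ for its law given $Y_j=w$.

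The $U_j$ remain independent given $Y_1,\dots,Y_n$. Hence $\sum_jI(U_j;M\mid Y_1,\dots,Y_n)\le\ell$. The $j$th term is the mean over $v$ of the divergence of $\mu_j(v)$ from $\bar\mu_j(\phi_j(v))$. Pinsker's inequality and Cauchy–Schwarz give
$$\sum_j\max_v\|\mu_j(v)-\bar\mu_j(\phi_j(v))\|_{TV}\le2^y\sqrt{n\ell}.\tag{7}$$

**2) Decoys.** Suppose that $K'\ge K/2$ units are exposed. In such a unit, call party $p$ *weak* if $\Gamma_p^+$ has weight at most $y$. Let each exposed unit choose a party uniformly and independently. Unit $j$ is a *decoy* of $p$ if it chooses $p$, the party is weak in it, and $\Gamma_p^+$ is lost. In that case, let $U_j$ be the fresh bits on $\Gamma_p$.

Let $\Theta$ comprise all randomness except the $U_j$. Let $M_p$ be the broadcasts of the chosen nodes of party $p$. Given $\Theta$, conditions (E1) and (E2) show that $M_p$ depends only on the $U_j$ of the decoys of $p$.

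For an exposed unit $i$, let $\mu_{i,p}(v)$ be the law, given $\Theta$, of
$$\big(M_p,\ (Y_j:\ j\ne i\text{ is a decoy of }p)\big)\tag{8}$$
when the bits received on $\Gamma_p$ in unit $i$ are forced to be $v$. If $p$ is weak in $i$, let $r_{i,p}$ be the least radius for which $2^z$ total-variation balls cover these laws. Otherwise put $r_{i,p}=0$.

By (E1), $r_{i,p}$ depends on unit $i$ only through $\omega$. It is therefore independent of the event that $i$ is a decoy of $p$. For weak $p$, this event has probability at least $(2\epsilon)^y/P$. Apply (7) to the decoys of each party and take expectations. This gives
$$\frac1{K'}\sum_{i,p}\mathbb E\,r_{i,p}\le P^2\epsilon^{-y}\sqrt{\ell/K'} .\tag{9}$$

**3) One unit whose set $F$ is lost.** Let $E_i$ be the event that $F$ is lost in unit $i$. Conditioning on $E_i$ does not change the law of $r_{i,p}$. Condition further on everything except the string $X$ of unit $i$ and the $U_j$ with $j\ne i$.

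The sink's view is then determined by $Y_i$ and the $P$ tuples (8). Given $X$, these tuples are independent, with laws $\mu_{i,p}(v_p(X))$, where $v_p(X)$ is the string received on $\Gamma_p$. By (E3), $v_p$ is constant unless $p$ is weak.

For each weak $p$, replace the law by the center of a covering ball. This changes the joint law by at most $\sum_pr_{i,p}$ in total variation. Afterwards, the view depends on $X$ through at most $(P+1)z$ bits. Lemma 2 gives
$$\Pr(\text{success}\mid E_i)\le2^{(P+1)z-k}+\sum_p\mathbb E\,r_{i,p}.\tag{10}$$

**4) Removing the conditioning.** Put $Z=\frac1{K'}\sum_i\mathbf 1_{E_i}/\Pr(E_i)$. The events $E_i$ are independent, so $\mathbb EZ=1$ and $\operatorname{Var}Z\le(2\epsilon)^{-f}/K'$. Therefore
$$\Pr(\text{success})\le\mathbb E[Z\mathbf 1_{\text{success}}]+\mathbb E|Z-1|\le\frac1{K'}\sum_i\Pr(\text{success}\mid E_i)+\sqrt{(2\epsilon)^{-f}/K'} .$$
Combining this with (9) and (10) proves the lemma. ∎

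## Appendix C: Proof of Lemma 8

We use the PCP theorem with parallel repetition [18], in the regular form of [19]. For each $w$, it produces in time $n^{O(w)}$ a simple bipartite graph with left degree $3^w$ and right degree $5^w$. Each edge carries a map from $7^w$ left labels to $2^w$ right labels. If the formula is satisfiable, some labeling respects all the maps. Otherwise every labeling respects at most a fraction $2^{-c_0w}$ of them, where $c_0>0$ is absolute.

Choose $w=O(\log(R/\delta))$ with $5^w\ge R$ and $2^{-c_0w}\le\delta/2$. The left vertices are our initial variables. Identify the neighbors of each right vertex with $\mathbb F_{5^w}$. Create a constraint from the image of a fixed $R$-tuple of distinct elements under each invertible affine map, using the maps on the corresponding edges. Every variable lies in the same number $\rho_0$ of constraints.

Any two positions hold a uniform pair of distinct neighbors. Their agreement probability is at most that of two independent neighbors. The latter equals the expected fraction of respected maps when each right vertex copies the image of a random neighbor's label. For an unsatisfiable formula, it is thus at most $\delta/2$.

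It remains to make the intersections small. Color the constraints with $R\rho_0$ colors, so that intersecting constraints have different colors. Put $e_0=\lceil2/\delta\rceil$, and take a prime $p$ between $e_0R\rho_0$ and $2e_0R\rho_0$. Assign disjoint sets of $e_0$ directions in $\mathbb F_p^2$ to the colors.

The new variables are the pairs $(b,x)$ with $x\in\mathbb F_p^2$. Replace each constraint $(b_1,\dots,b_R)$ by all tuples $((b_i,x+iv))_{i=1}^R$, where $v\ne0$ has a direction assigned to its color. Keep the same maps. Regularity and satisfiability are preserved.

If two new constraints share two variables, they have the same direction. Their parents then intersect and have the same color, so the parents coincide. The two shared variables determine $x$ and $v$, so the new constraints coincide too.

Finally, for $i\ne j$, the pair $(x+iv,x+jv)$ is a random edge of a Cayley graph on $\mathbb F_p^2$. A nontrivial character is constant along at most one of the $e_0$ directions. So the nontrivial normalized eigenvalues are $-1/(p-1)$ and $(p-e_0)/(e_0(p-1))$, both at most $1/e_0$ in absolute value. Apply this bound to the indicators of each image label, and sum using Cauchy–Schwarz. The agreement probability exceeds that for two independent points by at most $1/e_0\le\delta/2$. Independent points correspond to a random labeling of the initial variables, so the total is at most $\delta$. ∎
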